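\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref,url}
\def\Z{\mathbb{Z}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[ ]{Dissections of a ``strange'' function via the factor theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The partial sums of the Kontsevich--Zagier series
\[F(q):=\sum_{n=0}^\infty(1-q)(1-q^2)\cdots(1-q^n)\]
have a divisibility property which was observed by Andrews and Sellers and proved by Ahlgren and Kim: in their dissections, the polynomials attached to non-pentagonal residue classes are multiples of a $q$-factorial. The known proofs rest on Zagier's expansions of $F(q)$ at roots of unity. We give a short proof which uses only a telescoping sum and the factor theorem. It also yields a two-variable form of the result.
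\end{abstract}

\maketitle

\section{Introduction}
Write
\[(a)_n:=(1-a)(1-aq)\cdots(1-aq^{n-1}),\qquad (a)_0:=1.\]
The ``strange'' function of Kontsevich and Zagier \cite{Zagier} and its partial sums are
\[F(q):=\sum_{n=0}^\infty (q)_n,\qquad F(q;N):=\sum_{n=0}^N (q)_n.\]
Although $F(q)$ is not a power series in $q$, the substitution $q\mapsto 1-q$ turns it into one, and the coefficients of
\[F(1-q)=\sum_{n=0}^\infty \xi(n)q^n=1+q+2q^2+5q^3+15q^4+\cdots\]
are the Fishburn numbers.

Let $t$ be a positive integer. Sorting the terms of $F(q;N)$ by their exponents modulo $t$ gives the $t$-dissection
\begin{equation}\label{Adef}
F(q;N)=\sum_{i=0}^{t-1}q^iA_t(N,i,q^t),\qquad A_t(N,i,q)\in\Z[q].
\end{equation}
Call an integer pentagonal if it equals $(m^2-1)/24$ for some $m$ coprime to $6$. Let $S(t)$ consist of those $i\in\{0,1,\dots,t-1\}$ which are congruent modulo $t$ to a pentagonal number, and put
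\[\lambda(N,t):=\left\lfloor \tfrac{N+1}{t}\right\rfloor.\]

For a prime $p$ and $i\notin S(p)$, Andrews and Sellers \cite{AS} showed that $(1-q)^n$ divides $A_p(pn-1,i,q)$, and their computations suggested that $(q)_n$ does as well. Ahlgren and Kim \cite{AK} confirmed this for every modulus.

\begin{theorem}[Ahlgren--Kim]\label{main}
Let $t$ and $N$ be positive integers, and let $i\in\{0,1,\dots,t-1\}$ lie outside $S(t)$. Then
\[(q)_{\lambda(N,t)}\ \big|\ A_t(N,i,q)\quad\text{in } \Z[q].\]
\end{theorem}

The proof in \cite{AK} factors $(q)_{\lambda(N,t)}$ into cyclotomic polynomials and shows inductively that derivatives of $A_t(N,i,q)$ vanish at roots of unity. Its main input is Zagier's ``strange identity'' \cite{Zagier}, which gives the expansion of $F(q)$ to all orders at every root of unity. The generalization by Ahlgren, Kim and Lovejoy \cite{AKL} follows the same route.

The proof below needs no roots of unity, derivatives or asymptotic expansions, and it quotes no outside result. We insert a second variable $x$, dissect, and set $x=1$ only at the end. For $i\notin S(t)$, the $i$th polynomial of the dissection turns out to vanish at $x=q^{-1},q^{-2},\dots,q^{-\lambda(N,t)}$, and these roots supply the factors of $(q)_{\lambda(N,t)}$.

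\begin{remark}
The one identity which we use, Lemma~\ref{pent}, is classical. The recurrence behind it comes from Euler's proof of the pentagonal number theorem (see \cite{Andrews}) and is also used in \cite{Zagier}. After its sums are reversed, the lemma is equivalent to Shanks's finite form of that theorem \cite{Shanks}. It is also the formula for the colored Jones polynomials of the trefoil \cite{Hikami,Morton}.

The idea of recovering a series such as $F(q)$ from colored Jones polynomials at ``color zero'' goes back to Huynh and L\^e \cite{HL}. The closest work to ours in method is that of Chicharro Gordo \cite{CG}, who proves strange identities for torus knots by interpolating Taylor coefficients at a root of unity from colors divisible by its order. What appears to be new here is the interpolation of the dissection itself, exactly and in the variable $x$.
\end{remark}

We prove Theorem~\ref{main} in Section~2. Section~3 shows how it leads to congruences for $\xi(n)$.

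\section{Proofs}

For $k\geq 0$ define the Laurent polynomial
\begin{equation}\label{fdef}
f_k:=\sum_{n\geq 0}(q^{-k})_{n+1}\,q^{-kn}.
\end{equation}
The terms with $n\geq k$ are zero; in particular $f_0=0$.

\begin{lemma}\label{pent}
For $k\geq 1$ we have
\begin{equation}\label{fsum}
f_k=\sum_{n=0}^{k-1}(-1)^nq^{\frac{n(3n+1)}2-3kn}\left(1-q^{2n+1-2k}\right).
\end{equation}
Consequently, every exponent which occurs in $f_k$ is congruent modulo $k$ to a pentagonal number.
\end{lemma}

\begin{proof}
Put $x=q^{-k}$ and $u_n=(xq)_nx^n$, so that $u_n=0$ for $n\geq k$. Since $u_{n+1}=x(1-xq^{n+1})u_n$, the definition \eqref{fdef} gives
\[f_k=(1-x)\sum_{n\geq 0}u_n,\qquad
x^3q^2f_{k-1}=\sum_{n\geq 1}x^2q^{n+1}u_n=\sum_{n\geq 1}(xu_n-u_{n+1}).\]
Adding, we obtain the telescoping sum
\[f_k+x^3q^2f_{k-1}=1-x+\sum_{n\geq 1}(u_n-u_{n+1})=1-x+u_1=1-x^2q.\]
That is,
\[f_k=1-q^{1-2k}-q^{2-3k}f_{k-1}.\]
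Now \eqref{fsum} follows by induction from $f_0=0$: its term $n=0$ is $1-q^{1-2k}$, and multiplication by $-q^{2-3k}$ takes the $n$th term of the sum for $k-1$ to the $(n+1)$st term of the sum for $k$. Modulo $k$, the exponents in \eqref{fsum} are
\[\tfrac{n(3n+1)}2=\tfrac{(6n+1)^2-1}{24}\qquad\text{and}\qquad
\tfrac{n(3n+1)}2+2n+1=\tfrac{(6n+5)^2-1}{24}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Write $\lambda=\lambda(N,t)$. With $x$ now an indeterminate, define $B_0,\dots,B_{t-1}\in\Z[x,q]$ by the dissection
\begin{equation}\label{Bdef}
\sum_{n=0}^N(xq)_nx^n=\sum_{h=0}^{t-1}q^hB_h(x,q^t).
\end{equation}
Comparison with \eqref{Adef} shows that $B_i(1,q)=A_t(N,i,q)$.

Let $1\leq j\leq\lambda$. Multiply \eqref{Bdef} by $1-x$ and set $x=q^{-jt}$. Because $jt\leq N+1$, the left side becomes the whole of the sum \eqref{fdef} with $k=jt$, so
\[f_{jt}=\sum_{h=0}^{t-1}q^h\,(1-q^{-jt})\,B_h(q^{-jt},q^t).\]
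The $h$th summand consists of exactly those terms of $f_{jt}$ whose exponents are congruent to $h$ modulo $t$. For $h=i$ there are no such terms, by Lemma~\ref{pent} and the hypothesis $i\notin S(t)$. Hence $B_i(q^{-jt},q^t)=0$, or equivalently
\[B_i(q^{-j},q)=0\qquad\text{for } 1\leq j\leq\lambda.\]

These are $\lambda$ distinct roots of a polynomial in $x$ over the integral domain $\Z[q,q^{-1}]$. By the factor theorem,
\begin{equation}\label{factor}
B_i(x,q)=(1-xq)(1-xq^2)\cdots(1-xq^\lambda)\,C(x,q)
\end{equation}
for some $C\in\Z[q,q^{-1}][x]$. Comparing the lowest powers of $q$ on the two sides shows that $C\in\Z[x,q]$. Setting $x=1$ gives $A_t(N,i,q)=(q)_\lambda\,C(1,q)$.
\end{proof}

\begin{remark}
Equation \eqref{factor} is a two-variable refinement of Theorem~\ref{main}. For example, if $t=5$ and $N=4$, then $S(5)=\{0,1,2\}$, $\lambda=1$, and
\[B_3(x,q)=B_4(x,q)=x^6(1-xq).\]
\end{remark}

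\section{Application to congruences for Fishburn numbers}

Congruences for $\xi(n)$ modulo primes were discovered by Andrews and Sellers \cite{AS}. They were extended by Garvan \cite{Garvan}, and lifted to prime powers by Straub \cite{Straub} (see also \cite{AK}). Combining the strategy of those papers with Section~2 gives an entirely elementary proof of the basic family. Let $p$ be a prime and let $j\geq 1$ be such that none of $-1,-2,\dots,-j$ is congruent modulo $p$ to a pentagonal number (this forces $j<p$). We show that
\begin{equation}\label{cong}
\xi(p^rn-j)\equiv 0\pmod{p^r}\qquad\text{for all } r,n\geq 1.
\end{equation}

Put $m=p^rn-j$ and $N=p(m+1)-1$. Since $(1-q)^\ell$ divides $(q)_\ell$ for each $\ell$, the number $\xi(m)$ is the coefficient of $q^m$ in $F(1-q;N)$. For $i\notin S(p)$, Theorem~\ref{main} shows that $A_p(N,i,(1-q)^p)$ is divisible by $q^{m+1}$, so it contributes nothing to this coefficient. By \eqref{Adef}, it follows that $\xi(m)$ is a $\Z$-linear combination of binomial coefficients $\binom am$ in which $a\geq 0$ is congruent modulo $p$ to a pentagonal number. For each such $a$ we have
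\[\binom am\prod_{s=1}^j(a-p^rn+s)=\binom a{m+j}\prod_{s=1}^j(m+s).\]
The product on the left is coprime to $p$ by the hypothesis on $j$, while the product on the right contains the factor $m+j=p^rn$. Thus $p^r$ divides $\binom am$, which proves \eqref{cong}.

\begin{remark}
Garvan \cite{Garvan} obtains further congruences, for instance when $p=23$, from a separate study of the residue class $-1/24\pmod p$. We do not treat that class here.
\end{remark}

\end{document}
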